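\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}_2}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of frequency locking of modulated waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 34D06, 34C29; Secondary: 34C14, 34C15}
\keywords{Frequency locking, modulated waves, averaging, Lyapunov function}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Recke, Samoilenko, Teplinsky, Tkachenko and Yanchuk on the locking of a stable modulated wave to a rapidly oscillating, periodically modulated forcing. No integral manifold is constructed. Instead we show that the modulation phase of each solution obeys a scalar differential inequality, and we deduce locking from the fact that most phase levels can be crossed in one direction only. The argument needs less smoothness than the original one. It also covers the detunings near intermediate critical values of the averaged forcing, which had been excluded.
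\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the forced system
\begin{align}
\dot x&=f(x)+g(x)|y|^2,\label{x}\\
\dot y&=h(x)y+\gamma e^{i\alpha t}a(\beta t)\label{y}
\end{align}
for $x\in\R^n$ and $y\in\C$, with positive parameters $\alpha,\beta,\gamma$. The maps $f,g:\R^n\to\R^n$ and $h:\R^n\to\C$ are of class $C^2$, and $a:\R\to\C$ is $2\pi$-periodic and of class $C^3$. Suppose that without forcing ($\gamma=0$) there is a modulated wave
\begin{equation}\label{wave}
x(t)=x_0(\beta_0t),\qquad y(t)=y_0(\beta_0t)e^{i\alpha_0t},
\end{equation}
with $\alpha_0,\beta_0>0$ and $2\pi$-periodic profiles $x_0,y_0$. We require it to be exponentially orbitally stable, in the sense of \eqref{floquet} below, and nondegenerate:
\begin{equation}\label{rank}
\operatorname{rank}\begin{bmatrix}
x_0'(\psi)&0\\ \Re y_0'(\psi)&-\Im y_0(\psi)\\ \Im y_0'(\psi)&\Re y_0(\psi)
\end{bmatrix}=2\quad\text{for all }\psi.
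\end{equation}
The wave moves on the invariant torus
\[
\cT:=\{(x_0(\psi),y_0(\psi)e^{i\varphi}):\ \psi,\varphi\in\R\}.
\]

The main result of Recke, Samoilenko, Teplinsky, Tkachenko and Yanchuk \cite[Theorem~2.3]{RSTTY} gives a region of parameters, with $\alpha$ large and $\beta$ near $\beta_0$, in which every solution that comes close to $\cT$ adopts the modulation frequency of the forcing. That is, for some constant $\sigma$ the deviation
\[
D(t,\sigma):=\|x(t)-x_0(\beta t+\sigma)\|+\bigl||y(t)|-|y_0(\beta t+\sigma)|\bigr|
\]
is small for all large $t$. Our purpose is to prove this theorem by a short direct argument.

In the language of symmetry, \eqref{wave} is a relative periodic orbit for the rotations $y\mapsto e^{i\varphi}y$, and the forcing breaks this symmetry. In laser dynamics, $x$ and $y$ stand for the carrier density and the optical field, and the theorem says that the intensity of a self-pulsating laser follows the envelope of an injected signal. See \cite{RSTTY} for the physical background.

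The system was studied earlier in \cite{SR}, and general equivariant systems with less degenerate forcing were treated later in \cite{RSTY}. The proofs in \cite{RSTTY,RSTY} share one scheme. After averaging, one constructs a smooth attracting three-dimensional integral manifold, uniformly in $\alpha$. Inside it one constructs stable and unstable two-dimensional integral manifolds, and then one follows the solutions between them. Theorems~2.1 and~2.2 of \cite{RSTTY} describe these manifolds. We neither use nor reprove those two theorems. The locking theorem allows a small error that does not decay, and so estimates along a single solution are enough. They require only Taylor's formula, Gronwall's inequality and the exponential decay of a linear periodic system whose multipliers lie inside the unit circle.

Several ingredients have known sources. The substitution \eqref{w} and the function $G$ in \eqref{G} come from \cite{RSTTY}, and \eqref{zeta} is an averaging transformation of the classical kind \cite{BM}. An analogous averaged phase equation was derived formally by Pyragas and Novi\v cenko \cite{PN}. Tracking a phase by an auxiliary differential equation, rather than by an orthogonality condition, is an idea of Stannat \cite{St} for travelling waves; see also \cite{KS}, and \cite{HH} for phase tracking with the adjoint eigenfunction. The corrected phase \eqref{chi} is the usual linear approximation of the asymptotic phase \cite{Na}, and \eqref{mean} is the local average of averaging theory \cite{SVM}. Finally, Lemma~\ref{barrier} is an elementary scalar counterpart of the chain recurrence of limit sets of perturbed trajectories \cite{Be}.

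The results are stated in Sec.~\ref{sec:main}. In Sec.~\ref{sec:av} we remove the fast oscillation. In Sec.~\ref{sec:loc} we attach a phase to each solution and show that the solution stays near the torus. The long-time behavior of this phase is determined in Sec.~\ref{sec:phase}, where the proofs are completed.

\section{Main results}\label{sec:main}

For $\gamma=0$ the variable $z=(x,r)$, $r=|y|$, satisfies $\dot z=F(z)$, where
\[
F(z):=\begin{bmatrix}f(x)+g(x)r^2\\ r\,\Re h(x)\end{bmatrix}.
\]
Put $r_0:=|y_0|$ and $z_0:=(x_0,r_0)$. By \eqref{rank} we have $r_0>0$ and $z_0'\ne0$. Since $\beta_0z_0'=F(z_0)$, the function $z_0'$ is a periodic solution of
\begin{equation}\label{var}
v'=A(\psi)v,\qquad A(\psi):=\beta_0^{-1}F'(z_0(\psi)).
\end{equation}
The stability hypothesis is the following:
\begin{equation}\label{floquet}
\begin{gathered}
\text{the multiplier $1$ of \eqref{var} is algebraically simple,}\\
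\text{and all other multipliers have modulus less than $1$.}
\end{gathered}
\end{equation}
Under it there is a unique $2\pi$-periodic function $p$ with
\begin{equation}\label{p}
p'=-A^\top p,\qquad p^\top z_0'\equiv1 .
\end{equation}
We set\footnote{This is the function $G$ with which \cite[Sec.~6]{RSTTY} works. In Sec.~2 of the arXiv version, the last argument of $\cG$ in the integral is misprinted.}
\begin{equation}\label{G}
\cG(z,\theta):=\begin{bmatrix}g(x)|a(\theta)|^2\\0\end{bmatrix},\qquad
G(\psi):=\frac1{2\pi}\int_0^{2\pi}p^\top(\psi+\theta)\,\cG(z_0(\psi+\theta),\theta)\,d\theta .
\end{equation}
The function $G$ is $2\pi$-periodic and of class $C^2$. Let $G_-$ and $G_+$ be its minimum and maximum, and let $S$ be the set of its critical values. The parameters will enter through
\[
\mu:=\frac\gamma\alpha,\qquad
\kappa:=\frac\gamma\alpha+\frac1{\alpha\gamma},\qquad
\Delta:=\frac{\beta-\beta_0}{\mu^2}.
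\]

The first theorem reduces the problem to a scalar inequality.

\begin{theorem}\label{thm:phase}
Assume \eqref{rank} and \eqref{floquet}. There are positive constants $\delta$, $\kappa_0$ and $C$ with the following property. Let $\kappa<\kappa_0$ and $G_-\le\Delta\le G_+$, and let $(x,y)$ be a solution of \eqref{x}--\eqref{y} with
\begin{equation}\label{near}
\dist\bigl((x(t_0),y(t_0)),\cT\bigr)<\delta\quad\text{for some }t_0\in\R.
\end{equation}
Then the solution exists for all $t\ge t_0$, and there is a real $C^1$ function $\vartheta$ on some half-line $[T_0,\infty)$ such that
\begin{equation}\label{phaseineq}
D(t,\vartheta(t))\le C\mu,\qquad
\bigl|\dot\vartheta-\mu^2(G(\vartheta)-\Delta)\bigr|\le C\kappa\mu^2 .
\end{equation}
\end{theorem}

The second theorem replaces the moving phase $\vartheta(t)$ by a constant.

\begin{theorem}\label{thm:lock}
Assume \eqref{rank} and \eqref{floquet}, suppose that $G$ is not constant on any interval of positive length, and let $\delta$ be as in Theorem~\ref{thm:phase}. For all $\varepsilon,\varepsilon_1>0$ there is $\kappa_*>0$ such that, if
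\begin{equation}\label{region}
\kappa<\kappa_*,\qquad G_-+\varepsilon\le\Delta\le G_+-\varepsilon,
\end{equation}
then every solution with \eqref{near} admits $\sigma,T\in\R$ for which $D(t,\sigma)<\varepsilon_1$ for all $t>T$.
\end{theorem}

A special case is the main theorem of \cite{RSTTY}.

\begin{theorem}[{\cite[Theorem~2.3]{RSTTY}}]\label{thm:main}
Assume \eqref{rank} and \eqref{floquet}, and suppose that $G''\neq0$ at every zero of $G'$. For all $\varepsilon,\varepsilon_1>0$ there are $\mu^*,\mu_*,\delta>0$ such that, if
\begin{equation}\label{oldregion}
\frac{\mu^*}{\alpha}<\gamma<\mu_*\alpha,\qquad G_-<\Delta<G_+,\qquad \dist(\Delta,S)>\varepsilon,
\end{equation}
then every solution with \eqref{near} admits $\sigma,T\in\R$ for which $D(t,\sigma)<\varepsilon_1$ for all $t>T$.
\end{theorem}

Let us compare the two locking regions in a plane $\alpha=\mathrm{const}$. The region \eqref{region} consists of all points between the two parabolas
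\[
\beta=\beta_0+(G_-+\varepsilon)\frac{\gamma^2}{\alpha^2},\qquad
\beta=\beta_0+(G_+-\varepsilon)\frac{\gamma^2}{\alpha^2}
\]
for which $\gamma+\gamma^{-1}<\kappa_*\alpha$. In \eqref{oldregion} a thin sector is also removed around the parabola $\Delta=s$ for each critical value $s\in(G_-,G_+)$. Theorem~\ref{thm:lock} shows that locking holds in these sectors too. Moreover, $\delta$ does not depend on $\varepsilon$ or $\varepsilon_1$.

\section{Averaging}\label{sec:av}

From now on $G_-\le\Delta\le G_+$, and $\kappa\le1$ is so small that $\beta=\beta_0+\mu^2\Delta$ lies in $[\beta_0/2,2\beta_0]$. The constants implied by $O(\cdot)$ depend only on $f,g,h,a$ and the wave \eqref{wave}. In particular they do not depend on the parameters, the solution or the time. We shall use that
\begin{equation}\label{small}
\mu\le\kappa,\qquad \frac1\alpha\le\frac{\gamma+\gamma^{-1}}{\alpha}=\kappa,\qquad
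\frac1{\alpha^2}=\frac{\mu}{\alpha\gamma}\le\kappa\mu .
\end{equation}

Given a solution of \eqref{x}--\eqref{y}, put
\begin{equation}\label{w}
w:=y+i\mu e^{i\alpha t}a(\beta t),\qquad z:=(x,|w|).
\end{equation}
Let $\Gamma:=z_0(\R)$ and $d:=\frac12\min r_0$. If $\dist(z,\Gamma)\le d$, then $(x,w)$ lies in a fixed compact set on which $|w|\ge d$.

\begin{lemma}\label{averaging}
On any time interval on which $\dist(z,\Gamma)\le d$, the function $\zeta$ defined by \eqref{zeta} below satisfies $\zeta=z+O(\kappa\mu)$ and
\begin{equation}\label{averaged}
\dot\zeta=F(\zeta)+E(t),\qquad E(t)=\mu^2\cG(\zeta,\beta t)+O(\kappa\mu^2).
\end{equation}
\end{lemma}

\begin{proof}
Substituting \eqref{w} into \eqref{x}--\eqref{y} gives
\begin{equation}\label{xw}
\begin{aligned}
\dot x&=f+g|w|^2+\mu^2g|a|^2-2\mu g\,\Re\bigl(ie^{i\alpha t}a\bar w\bigr),\\
\dot w&=hw+i\mu e^{i\alpha t}(\beta a'-ha),
\end{aligned}
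\end{equation}
where $f,g,h$ are evaluated at $x$, and $a,a'$ at $\theta=\beta t$. Since $\frac{d}{dt}|w|=\Re(\bar w\dot w)/|w|$, we obtain the exact equation
\[
\dot z=F(z)+\mu^2\cG(z,\beta t)+\mu\,\Re\bigl(e^{i\alpha t}K_1\bigr),\qquad
K_1(x,w,\theta):=i\bar w\begin{bmatrix}-2ag\\(\beta a'-ha)/|w|\end{bmatrix}.
\]
Let $X$ denote differentiation along the vector field $(f+g|w|^2,\,hw,\,\beta)$ in the variables $(x,w,\theta)$, with $\C$ regarded as $\R^2$, and put
\[
K_2:=XK_1-F'(z)K_1.
\]
For $w\ne0$ the function $K_1$ is $C^2$ and $K_2$ is $C^1$. By \eqref{xw}, the velocity of $(x,w,\beta t)$ differs from this vector field by $O(\mu)$. Hence $\dot K_1=XK_1+O(\mu)$ and $\dot K_2=O(1)$ along the solution. Define
\begin{equation}\label{zeta}
\zeta:=z+\mu\,\Re\Bigl[e^{i\alpha t}\Bigl(\frac{iK_1}{\alpha}-\frac{K_2}{\alpha^2}\Bigr)\Bigr].
\end{equation}
In view of \eqref{small}, the time derivative of the square bracket equals
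\[
e^{i\alpha t}\Bigl(-K_1+\frac i\alpha(\dot K_1-K_2)-\frac{\dot K_2}{\alpha^2}\Bigr)
=e^{i\alpha t}\Bigl(-K_1+\frac i\alpha F'(z)K_1\Bigr)+O(\kappa\mu).
\]
With $u:=(\mu/\alpha)\Re(ie^{i\alpha t}K_1)=O(\kappa\mu)$, we therefore have
\[
\dot\zeta=F(z)+F'(z)u+\mu^2\cG(z,\beta t)+O(\kappa\mu^2),\qquad
\zeta=z+u+O(\kappa\mu^2).
\]
By Taylor's formula, $F(\zeta)=F(z)+F'(z)u+O(\kappa\mu^2)$ and $\cG(\zeta,\beta t)=\cG(z,\beta t)+O(\kappa)$. This proves \eqref{averaged}.
\end{proof}

\section{Local coordinates}\label{sec:loc}

We write $\zeta=z_0(\psi)+v$ without imposing any constraint on $v\in\R^{n+1}$. Instead, the real phase $\psi$ is made to follow the solution by means of the equation
\begin{equation}\label{track}
\dot\psi=\beta_0\bigl(1+p^\top(\psi)v\bigr),\qquad v:=\zeta(t)-z_0(\psi).
\end{equation}
Its right-hand side is $C^1$ and periodic in $\psi$, so $\psi$ exists as long as $\zeta$ does. For $\|v\|\le1$, equation \eqref{averaged} and the identity $F(z_0)=\beta_0z_0'$ give
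\begin{equation}\label{v}
\dot v=\beta_0B(\psi)v+E+O(\|v\|^2),\qquad B:=A-z_0'p^\top .
\end{equation}
The additional term in $B$ damps the neutral direction of \eqref{var}, as the next lemma shows.

\begin{lemma}\label{lyapunov}
There is a $2\pi$-periodic, symmetric, positive definite $C^1$ matrix function $Q$ such that $Q'+B^\top Q+QB=-I$.
\end{lemma}

\begin{proof}
By \eqref{p}, the product $p^\top v$ is constant along solutions of \eqref{var}. So the monodromy matrix of \eqref{var} preserves the hyperplane $p^\top(0)v=0$, which is complementary to its fixed vector $z_0'(0)$. By \eqref{floquet}, the solutions starting in this hyperplane decay exponentially. They satisfy $p^\top v\equiv0$, and hence they also solve $v'=Bv$. A further, independent solution of $v'=Bv$ is $e^{-\psi}z_0'(\psi)$. Thus the evolution matrix $U(s,\psi)$ of this periodic system decays exponentially in $s-\psi$, and we may put
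\[
Q(\psi):=\int_\psi^\infty U(s,\psi)^\top U(s,\psi)\,ds .
\]
The required identity follows from $\partial_\psi U(s,\psi)=-U(s,\psi)B(\psi)$.
\end{proof}

\begin{lemma}\label{tracking}
There are $\delta,\kappa_0>0$ such that, for $\kappa<\kappa_0$, each solution with \eqref{near} exists for all $t\ge t_0$ and has a real $C^1$ phase $\chi(t)$ satisfying, for all large $t$,
\begin{equation}\label{chieq}
z=z_0(\chi)+O(\mu),\qquad
\dot\chi=\beta_0+\mu^2p^\top(\chi)\,\cG(z_0(\chi),\beta t)+O(\kappa\mu^2).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{near} and \eqref{w}, there is $\psi_0$ with $z(t_0)-z_0(\psi_0)=O(\delta+\kappa)$. For small $\delta$ and $\kappa$, Lemma~\ref{averaging} applies near $t_0$. We solve \eqref{track} with $\psi(t_0)=\psi_0$, so that $v(t_0)=O(\delta+\kappa)$.

Put $V:=v^\top Q(\psi)v$. As long as $\dist(z,\Gamma)\le d$ and $\|v\|\le1$, we have $E=O(\mu^2)$ and $\dot\psi=\beta_0+O(\|v\|)$. Then \eqref{v} and Lemma~\ref{lyapunov} give
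\[
\dot V=-\beta_0\|v\|^2+O\bigl(\|v\|^3+\mu^2\|v\|\bigr).
\]
By Young's inequality, and because $V$ is comparable to $\|v\|^2$, there are constants $\rho\in(0,1]$ and $\lambda>0$ such that $\dot V\le-2\lambda V+O(\mu^4)$ whenever, in addition, $\|v\|\le\rho$. Let $[t_0,t_1)$ be the maximal interval on which the solution exists, $\dist(z,\Gamma)<d$ and $\|v\|<\rho$. On this interval Gronwall's inequality yields
\begin{equation}\label{decay}
\|v(t)\|=O\bigl(e^{-\lambda(t-t_0)}\|v(t_0)\|+\mu^2\bigr).
\end{equation}
Hence both $\|v\|$ and $\dist(z,\Gamma)\le\|v\|+\|\zeta-z\|$ are $O(\delta+\kappa)$. We fix $\delta$ and $\kappa_0$ so small that these two quantities stay below $\rho/2$ and $d/2$, respectively. Then $t_1=\infty$, and \eqref{decay} shows that $v=O(\mu^2)$ for all large $t$.

Now let
\begin{equation}\label{chi}
\chi:=\psi+p^\top(\psi)v .
\end{equation}
By \eqref{p} we have $(p')^\top=-p^\top A$ and $p^\top B=p^\top A-p^\top$. When we differentiate \eqref{chi} using \eqref{track} and \eqref{v}, the terms linear in $v$ therefore cancel:
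\begin{align*}
\dot\chi&=\beta_0(1+p^\top v)-\beta_0p^\top Av+\beta_0(p^\top Av-p^\top v)+p^\top E+O(\|v\|^2)\\
&=\beta_0+p^\top(\psi)E+O(\|v\|^2).
\end{align*}
For large $t$ we have $\|v\|^2=O(\mu^4)$, $\psi=\chi+O(\mu^2)$ and $\zeta=z_0(\chi)+O(\mu^2)$. Together with Lemma~\ref{averaging} and $\mu^2\le\kappa$, this gives \eqref{chieq}.
\end{proof}

\section{Investigation of the phase equation}\label{sec:phase}

The following lemma treats all solutions at once, including those that remain forever near an unstable zero of $G-\Delta$.

\begin{lemma}\label{barrier}
Let $\eta>0$ and $G_-+\eta<\Delta<G_+-\eta$. Suppose that $\vartheta\in C^1([T_0,\infty))$ satisfies
\[
\bigl|\dot\vartheta-\mu^2(G(\vartheta)-\Delta)\bigr|\le\eta\mu^2 .
\]
Then $\vartheta$ is bounded, and $|G-\Delta|\le\eta$ on the interval
\[
J:=\Bigl[\liminf_{t\to\infty}\vartheta(t),\ \limsup_{t\to\infty}\vartheta(t)\Bigr].
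\]
\end{lemma}

\begin{proof}
If $G(c)>\Delta+\eta$, then $\dot\vartheta>0$ whenever $\vartheta=c$. So once $\vartheta$ is above the level $c$, it stays above. In the same way, if $G(c)<\Delta-\eta$, then once $\vartheta$ is below $c$, it stays below. By periodicity, $G$ has a maximum point below $\vartheta(T_0)$ and a minimum point above $\vartheta(T_0)$. These two levels confine $\vartheta$.

Every level $c$ in the interior of $J$ is crossed in both directions, and therefore $|G(c)-\Delta|\le\eta$. If $J$ has positive length, the claim follows by continuity. If $J=\{c\}$, then $\vartheta(t)\to c$, and by the mean value theorem $\dot\vartheta(t_k)\to0$ for some sequence $t_k\to\infty$. Passing to the limit in the differential inequality gives $|G(c)-\Delta|\le\eta$ again.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:phase}}]
Take $\delta$, $\kappa_0$ and $\chi$ from Lemma~\ref{tracking}, and put $\phi(t):=\chi(t)-\beta t$. Since $\beta=\beta_0+\mu^2\Delta$, for large $t$ we have
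\begin{equation}\label{phi}
\dot\phi=\mu^2\Bigl(p^\top(\phi+\beta t)\,\cG(z_0(\phi+\beta t),\beta t)-\Delta+O(\kappa)\Bigr).
\end{equation}
Let $\tau:=2\pi/\beta$ and
\begin{equation}\label{mean}
\vartheta(t):=\frac1\tau\int_t^{t+\tau}\phi(s)\,ds .
\end{equation}
As $\dot\phi=O(\mu^2)$, we have $\phi(s)=\vartheta(t)+O(\mu^2)$ for $s\in[t,t+\tau]$. For such $s$, the value $\phi(s)$ may thus be replaced by $\vartheta(t)$ on the right of \eqref{phi}, with an error that is absorbed by $O(\kappa)$. Integrating over this full period and using \eqref{G}, we find
\[
\dot\vartheta(t)=\frac1\tau\int_t^{t+\tau}\dot\phi(s)\,ds
=\mu^2\bigl(G(\vartheta(t))-\Delta+O(\kappa)\bigr).
\]
Finally, $\chi=\beta t+\vartheta+O(\mu^2)$ and $(x,|y|)=z+O(\mu)$. So the first relation in \eqref{chieq} gives $D(t,\vartheta(t))=O(\mu)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lock}}]
The function $D(t,\cdot)$ has the Lipschitz constant $L:=\max\|x_0'\|+\max|r_0'|>0$. Put $\ell:=\varepsilon_1/(2L)$ and
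\[
m:=\min_{c\in\R}\Bigl(\max_{[c,c+\ell]}G-\min_{[c,c+\ell]}G\Bigr).
\]
The expression in parentheses is continuous and periodic in $c$, and it is positive by hypothesis. Hence $m>0$. With $\kappa_0$ and $C$ from Theorem~\ref{thm:phase}, choose $\kappa_*\in(0,\kappa_0]$ so that
\[
C\kappa_*<\min\{\varepsilon,\ m/2,\ \varepsilon_1/2\}.
\]
Under \eqref{region}, Lemma~\ref{barrier} applies with $\eta=C\kappa$ to the function $\vartheta$ in \eqref{phaseineq}. The oscillation of $G$ on $J$ is at most $2C\kappa<m$, so $J$ is shorter than $\ell$. Take any $\sigma\in J$. For all large $t$ we then have $|\vartheta(t)-\sigma|<\ell$, and
\[
D(t,\sigma)\le D(t,\vartheta(t))+L\ell\le C\mu+\frac{\varepsilon_1}{2}<\varepsilon_1 .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Since its critical points are nondegenerate, $G$ is not constant on any interval of positive length. Take $\delta$ and $\kappa_*$ from Theorem~\ref{thm:lock}, and set $\mu_*:=\kappa_*/2$ and $\mu^*:=2/\kappa_*$. The first condition in \eqref{oldregion} gives $\kappa<\mu_*+1/\mu^*=\kappa_*$. Because $G_\pm\in S$, the other two conditions give $G_-+\varepsilon<\Delta<G_+-\varepsilon$. Thus \eqref{region} holds, and Theorem~\ref{thm:lock} applies.
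\end{proof}

\end{document}
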